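\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathpazo}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\D{\mathrm{d}}
\def\I{\mathrm{I}}
\def\II{\mathrm{II}}
\def\rO{\mathrm{O}}
\def\cL{\mathcal{L}}
\def\fu{\mathfrak{u}}
\def\fk{\mathfrak{k}}
\def\fp{\mathfrak{p}}
\def\fa{\mathfrak{a}}
\def\e{\epsilon}
\def\be{\mathbf{e}}
\def\bu{\mathbf{u}}
\def\bb{\mathbf{b}}
\def\bc{\mathbf{c}}
\def\ip#1{\left\langle #1\right\rangle}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Conformally flat submanifolds and the $U/K$-system]{Conformally flat submanifolds and the $U/K$-system: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
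Donaldson and Terng showed that conformally flat $n$-immersions in $S^{2n-2}$ with flat normal bundle and distinct curvature normals correspond, through flat lifts to the light-cone, to solutions of a soliton equation. We give a short proof. One component of the Gauss equation shows that a flat lift has the same principal directions as the immersion. In Cartesian co-ordinates, the Jacobian matrix of the lift has a derivative of rank one along each of these directions. Equality of its mixed partial derivatives produces both the line of curvature co-ordinates and the Lax pair.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:M^n\to S^m$ be an immersion with induced metric $\I_f$. We call $f$ \emph{conformally flat} if $\varphi^2\I_f$ is flat for some nowhere zero function $\varphi$. Every surface has this property locally, and we assume $n\ge3$ throughout.

By a theorem of Cartan \cite{Cartan1917}, a conformally flat hypersurface of dimension $n\geq4$ has a principal curvature of multiplicity at least $n-1$. In $S^4$ the three principal curvatures can be distinct, and Hertrich-Jeromin \cite{HJ1994,HJ1996} related such hypersurfaces to Guichard nets and to curved flats. Donaldson and Terng \cite{DT} extended this picture to $n$-immersions in $S^{2n-2}$ and identified the underlying equation as one of Terng's $U/K$-systems \cite{Terng1997}.

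The symmetric space in question is $U/K=\frac{\rO(2n-1,1)}{\rO(n)\times\rO(n-1,1)}$. Write $\fu=\fk+\fp$ for the associated decomposition, and let $a_1,\dots,a_n$ be the basis \eqref{eq:aXi} of a semisimple maximal abelian subalgebra $\fa$ in $\fp$. The \emph{$U/K$-system} is the equation
\begin{equation}\label{eq:uk}
[a_i,\Xi_{x_j}]-[a_j,\Xi_{x_i}]-[[a_i,\Xi],[a_j,\Xi]]=0,\qquad i\ne j,
\end{equation}
for a map $\Xi$ from a domain in $\R^n$ to $\fa^\perp\cap\fp$.

An immersion with flat normal bundle has \emph{uniform multiplicity one} if its $n$ curvature normals are distinct at each point. Its normal bundle is \emph{non-degenerate} if the shape operators at each point form a space whose dimension is the co-dimension. The main result of \cite{DT} is the following correspondence.
\begin{enumerate}
\item Conformally flat immersions $f:M^n\to S^{2n-2}$ with flat normal bundle are exactly the projections of flat immersions $F$ into the light-cone of $\R^{2n-1,1}$ with flat normal bundle (Theorem \ref{thm:lift}).
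\item The immersion $f$ has uniform multiplicity one if and only if the normal bundle of $F$ is non-degenerate (Theorem \ref{thm:nondeg}).
\item In that case $F$ has local line of curvature co-ordinates in which its Gauss--Codazzi equations are the $U/K$-system (Theorems \ref{thm:coords} and \ref{thm:direct}).
\item Conversely, a solution of the $U/K$-system and a null vector in $\R^{n-1,1}$ determine such an $F$ wherever the resulting map is immersed. Changing the null vector is a Combescure transform (Theorem \ref{thm:converse}).
\end{enumerate}
We prove all four statements. The further results of \cite{DT}, on dressing, higher co-dimension and channel immersions, are not treated here.

In \cite{DT}, statement (1) is obtained by differentiating the structure equations of a frame containing a second null normal, with a separate construction for its converse. Statement (2) rests on an explicit formula for the projection of the curvature normals, and (3) on two further moving frame arguments. For $n\ge4$, Dajczer, Onti and Vlachos \cite{DOV} found line of curvature co-ordinates in any co-dimension. They use the Schouten tensor and a case analysis of the curvature normals, and they treat the lift by computing its second fundamental form and the conformal change of the curvature tensor. For $n=3$ see also \cite{CT}.

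Our proof writes $F$ in Cartesian co-ordinates of its flat metric, so that its second fundamental form is its Hessian. There are then two steps. The first is pointwise. In a principal basis of $f$, the off-diagonal entries of the Hessian are multiples of the null vector $F$, and the Gauss equation forces them to vanish. This gives both directions of (1), and reduces (2) to a remark on orthogonal vectors. Neither normal connection is computed, and derivatives of the conformal factor play no part. The second step treats the Jacobian matrix $T$ of $F$ as the unknown. Its derivatives along the principal directions are mutually orthogonal matrices of rank one, and $\D(\D T)=0$ gives all of (3).

Several ingredients come from earlier work. The flat lift, the orthogonality of its curvature normals and the choice of co-ordinates are those of \cite{HJ1996,DT}. Co-ordinates of this kind go back to Cartan \cite{Cartan1919} and Moore \cite{Moore1972}. Moore \cite{Moore1977} first studied conformal flatness through the Gauss equation of a bilinear form with Lorentzian values. The closest relative of our first step is \cite[\S5]{DOV}, where a third direction is used in the Gauss equation of $f$ to diagonalise a tensor built from the conformal factor. Matrix functions with partial derivatives of rank one are familiar as potentials in the theory of conjugate nets \cite[(5)]{LM}, and are akin to the flat abelian submanifolds of \cite{TW}. For (4) we keep the argument of \cite{DT}, which is already short. Beyond calculus and linear algebra, we use only the Ricci equation and the local integrability of flat connections.

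Section \ref{sec:lift} contains the two steps just described. In section \ref{sec:UK} we put the outcome in Lax form and prove the converse.

\section{Flat lifts, curvature normals and co-ordinates}\label{sec:lift}

Call a basis of $T_pM$ \emph{principal} for a space-like immersion if it is orthogonal and the second fundamental form $\II$ vanishes on each pair of distinct basis vectors. By the Ricci equation, the normal bundle is flat if and only if the shape operators commute, that is, if and only if there is a principal basis at every point.

If $E_1,\dots,E_n$ is an orthonormal principal basis, the \emph{curvature normals} are $v_i=\II(E_i,E_i)$. The shape operator of a normal vector $w$ is $\diag((w,v_i))$. Hence the normal bundle is non-degenerate precisely when the $v_i$ span the normal space.

\subsection*{The light-cone model}

Let $\cL^{m+1,1}$ be the set of non-zero null vectors in the Lorentz space $\R^{m+1,1}$, with inner product $(\ ,\ )$. Fix a unit time-like vector $t_0$, and let $S^m$ be the unit sphere of $t_0^\perp$. Every map $F:M\to\cL^{m+1,1}$ can be written uniquely as
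\begin{equation}\label{eq:lift}
F=\varphi\,(f+t_0),\qquad f:M\to S^m,\quad \varphi:M\to\R\setminus\{0\}.
\end{equation}
Since $f+t_0$ is null and orthogonal to $\D f$, we have $\I_F=\varphi^2\I_f$.

\begin{defn}
The map $F$ in \eqref{eq:lift} is a \emph{flat lift} of $f$ if $\I_F$ is positive definite and flat.
\end{defn}

Thus a map into $S^m$ has a flat lift exactly when it is a conformally flat immersion.

Let $F$ be a flat lift, and identify $(M,\I_F)$ locally with an open subset of Euclidean $\R^n$. Write $F_X$, $F_{XY}$, $F_{XYZ}$ for the first three derivatives of $F$ evaluated on vectors of $\R^n$. Differentiating $(F_Y,F_Z)=Y\cdot Z$ shows that $(F_{XY},F_Z)$ is skew in $Y,Z$. It is also symmetric in $X,Y$, so it vanishes, and therefore $F_{XY}=\II_F(X,Y)$. Differentiating again gives $(F_{XY},F_{ZW})=-(F_{XYW},F_Z)$, whence the Gauss equation
\begin{equation}\label{eq:gauss}
(F_{XY},F_{ZW})=(F_{XW},F_{ZY}).
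\end{equation}
From $(F,F)=0$ we see that $F$ is a normal vector and that
\begin{equation}\label{eq:cone}
(F_{XY},F)=-X\cdot Y.
\end{equation}

\begin{thm}\label{thm:lift}
Let $F$ be a flat lift of $f:M^n\to S^m$. Then $f$ and $F$ have the same principal bases at every point. Consequently:
\begin{enumerate}
\item A conformally flat immersion with flat normal bundle has a flat lift, and all its flat lifts have flat normal bundle.
\item An immersion into $\cL^{m+1,1}$ with flat positive definite metric and flat normal bundle is a flat lift of a conformally flat immersion with flat normal bundle.
\end{enumerate}
\end{thm}

\begin{proof}
Let $N_f=\ip{f,t_0,\D f}^\perp$ be the normal space of $f$ in $S^m$, and let $\pi$ be the orthogonal projection onto it. By \eqref{eq:lift},
\begin{equation}\label{eq:proj}
\pi F_{XY}=\varphi\,\II_f(X,Y),\qquad \ip{F,\D F}^\perp=N_f\oplus\ip{F}.
\end{equation}
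In the second identity the right side is contained in the left, and both have dimension $m-n+1$. The first identity shows that a basis principal for $F$ is principal for $f$.

Conversely, let $E_1,\dots,E_n$ be principal for $f$ and of unit length for $\I_F$. Put $F_{ij}=F_{E_iE_j}$. For $i\ne j$, the normal vector $F_{ij}$ is orthogonal to $F$ by \eqref{eq:cone}, and $\pi F_{ij}=0$. So $F_{ij}=c_{ij}F$ by \eqref{eq:proj}. Choose an index $k\ne i,j$. Then \eqref{eq:cone} and \eqref{eq:gauss} give
\[
-c_{ij}=(F_{ij},F_{kk})=(F_{ik},F_{kj})=c_{ik}c_{kj}(F,F)=0.
\]
Hence the basis is principal for $F$. Statements (1) and (2) follow, because flatness of the normal bundle is equivalent to the existence of principal bases.
\end{proof}

\subsection*{Curvature normals and non-degeneracy}

\begin{lemm}\label{lemm:normals}
Let $F$ be a flat lift with flat normal bundle. Its curvature normals satisfy $(v_i,F)=-1$, and $(v_i,v_j)=0$ for $i\ne j$. If they are distinct, they are linearly independent.
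\end{lemm}

\begin{proof}
The first identity is \eqref{eq:cone}, and $(F_{ii},F_{jj})=(F_{ij},F_{ij})=0$ by \eqref{eq:gauss}. Orthogonal null vectors in a Lorentz space are proportional, so if $v_i$ and $v_j$ are both null, the first identity makes them equal. Thus, when the $v_i$ are distinct, at most one is null. Pairing a relation $\sum c_iv_i=0$ with each non-null $v_j$ kills all the coefficients but at most one. That one vanishes too, as no $v_i$ is zero.
\end{proof}

From now on $m=2n-2$, so the normal spaces of $F$ have signature $(n-1,1)$.

\begin{thm}\label{thm:nondeg}
Let $f:M^n\to S^{2n-2}$ have flat normal bundle and flat lift $F$. The curvature normals $k_i$ of $f$ and $v_i$ of $F$ are related by $k_i=\varphi\,\pi v_i$, and $k_i=k_j$ if and only if $v_i=v_j$. The normal bundle of $F$ is non-degenerate if and only if $f$ has uniform multiplicity one.
\end{thm}

\begin{proof}
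The formula follows from \eqref{eq:proj} and $\I_F=\varphi^2\I_f$. For either immersion, the $i$th and $j$th curvature normals agree exactly when the principal basis stays principal on replacing $E_i,E_j$ by $E_i+E_j,E_i-E_j$. By Theorem \ref{thm:lift} this condition is the same for $f$ and $F$. Finally, by Lemma \ref{lemm:normals}, the $v_i$ are distinct exactly when they are a basis of the normal space.
\end{proof}

\subsection*{Line of curvature co-ordinates}

Suppose that the flat lift $F$ has flat non-degenerate normal bundle. Given $p\in M$, choose a constant vector $w$ for which the numbers $(w,v_i(p))$ are distinct. The Hessian of $(w,F)$ has simple eigenvalues near $p$, and its eigenvectors are the principal directions. So we may take the $E_i$ and $v_i$ to be smooth near $p$.

The $v_i$ form an orthogonal basis of a Lorentz space, so none is null and exactly one, say $v_n$, is time-like. Put $J=\diag(\e_1,\dots,\e_n)=\diag(1,\dots,1,-1)$ and
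\[
\be_i=F_{E_i},\qquad \bu_i=h_iv_i,\qquad h_i=\pm|(v_i,v_i)|^{-1/2},
\]
with any fixed choice of signs. Then $(\bu_i,\bu_i)=\e_i$, and $\Psi=(\be_1,\dots,\be_n,\bu_1,\dots,\bu_n)$ takes values in $\rO(2n-1,1)$. We call $\Psi$ an \emph{adapted frame}. Since $F$ is normal and $(F,v_i)=-1$,
\begin{equation}\label{eq:F}
F=-\sum_i\frac{v_i}{(v_i,v_i)}=-\sum_i\e_ih_i\bu_i.
\end{equation}

\begin{thm}\label{thm:coords}
Let $F:M^n\to\cL^{2n-1,1}$ be a flat lift with flat non-degenerate normal bundle, and $\Psi$ an adapted frame. Near each point there are co-ordinates $x_1,\dots,x_n$ with $F_{x_i}=h_i\be_i$. They are line of curvature co-ordinates, and $\I_F=\sum_ih_i^2\,\D x_i^2$. Moreover, for $i\ne j$,
\begin{equation}\label{eq:frame}
(\be_i)_{x_j}=\xi_{ji}\be_j,\qquad (\bu_i)_{x_j}=\xi_{ij}\bu_j,\qquad ((\be_j)_{x_j},\bu_j)=\e_j,
\end{equation}
where $\xi_{ij}=(h_i)_{x_j}/h_j$.
\end{thm}

\begin{proof}
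Let $T$ be the Jacobian matrix of $F$ in Cartesian co-ordinates, so that $TX=F_X$. We regard it as a map into $\R^{2n-1,1}\otimes\R^n$, which carries the product inner product. Since $F_{XE_i}=(X\cdot E_i)v_i$,
\[
\D T=\sum_i\gamma_i\,S_i,\qquad\text{where}\quad S_i=\bu_i\otimes E_i,\quad \gamma_i(X)=\frac{X\cdot E_i}{h_i}.
\]
The $S_i$ are mutually orthogonal, with $(S_i,S_i)=\e_i$. For all $i$ and $j$ we have
\[
(\D S_i,S_j)=(\D\bu_i,\bu_j)\,E_i\cdot E_j+(\bu_i,\bu_j)\,\D E_i\cdot E_j=0,
\]
by orthogonality if $i\ne j$, and by constancy of length if $i=j$. Therefore $\gamma_i=\e_i(S_i,\D T)$ satisfies
\[
\D\gamma_i=\e_i\sum_j(\D S_i,S_j)\wedge\gamma_j=0.
\]
So locally $\gamma_i=\D x_i$ for co-ordinates $x_i$ with $\partial/\partial x_i=h_iE_i$. This proves the first assertions.

Now $T_{x_i}=\bu_i\otimes E_i$. For $i\ne j$, equality of mixed partial derivatives reads
\[
(\bu_i)_{x_j}\otimes E_i+\bu_i\otimes(E_i)_{x_j}=(\bu_j)_{x_i}\otimes E_j+\bu_j\otimes(E_j)_{x_i}.
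\]
Define $\xi_{ij}=E_i\cdot(E_j)_{x_i}$. Pairing the second factor with $E_i$ gives $(\bu_i)_{x_j}=\xi_{ij}\bu_j$. Pairing the first factor with $\bu_i$, and using $(\bu_j)_{x_i}=\xi_{ji}\bu_i$, gives $(E_i)_{x_j}=\xi_{ji}E_j$. Since $\be_i=TE_i$, for all $i$ and $j$ we have
\[
(\be_i)_{x_j}=(E_i\cdot E_j)\,\bu_j+T(E_i)_{x_j},
\]
and the last term is tangent to $F$. This yields the other two equations in \eqref{eq:frame}. Finally, the $\be_i$-component of $(h_i\be_i)_{x_j}=(h_j\be_j)_{x_i}$ is $(h_i)_{x_j}=h_j\xi_{ij}$.
\end{proof}

\begin{rem}
The co-ordinates can be read off from $f$. For distinct $i,j,l$, Lemma \ref{lemm:normals} and \eqref{eq:proj} give
\[
(v_i,v_i)=(v_i-v_j,v_i-v_l)=\varphi^{-2}(k_i-k_j,k_i-k_l).
\]
So $\D x_i=\pm|(k_i-k_j,k_i-k_l)|^{1/2}\sigma_i$, where the $\sigma_i$ are the orthonormal principal coframe of $f$. By \eqref{eq:F}, the equation $(F,F)=0$ says that $h_1^2+\dots+h_{n-1}^2=h_n^2$. For $n=3$ this is the Guichard net of \cite{HJ1994}.
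\end{rem}

\section{The $U/K$-system}\label{sec:UK}

Let $U=\rO(2n-1,1)$, and let $\tau$ be conjugation by $\diag(\I_n,-\I_n)$. In $n\times n$ blocks, $K$ and $\fk$ are the diagonal parts of $U$ and $\fu$, and $\fp$ is the off-diagonal part of $\fu$. Let $P_i$ be the $n\times n$ matrix whose only non-zero entry is a $1$ in position $(i,i)$. Set
\begin{equation}\label{eq:aXi}
a_i=\begin{pmatrix}0&-P_iJ\\P_i&0\end{pmatrix},\qquad
\Xi=\begin{pmatrix}0&\xi^T\\-J\xi&0\end{pmatrix}.
\end{equation}
The $a_i$ commute, and $\fa$ is their span. Since $\operatorname{tr}(a_i\Xi)=2\xi_{ii}$, the space $\fa^\perp\cap\fp$ consists of the $\Xi$ for which $\xi$ has zero diagonal.

With $\delta=\diag(\D x_1,\dots,\D x_n)$, the \emph{Lax pair} of a map $\Xi$ into $\fa^\perp\cap\fp$ is
\begin{equation}\label{eq:lax}
\begin{gathered}
\theta_\lambda=\sum_i(\lambda a_i+[a_i,\Xi])\,\D x_i=\begin{pmatrix}A&-\lambda\delta J\\ \lambda\delta&B\end{pmatrix},\\
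A=\delta\xi-\xi^T\delta,\qquad B=\delta\xi^T-J\xi\delta J.
\end{gathered}
\end{equation}
In $\D\theta_\lambda+\theta_\lambda\wedge\theta_\lambda$, the terms in $\lambda^2$ and $\lambda$ vanish by $[a_i,a_j]=0$ and the Jacobi identity. The remaining coefficient of $\D x_i\wedge\D x_j$ is minus the left side of \eqref{eq:uk}. So $\Xi$ solves the $U/K$-system if and only if $\theta_\lambda$ is flat for one value of $\lambda$, and then it is flat for all.

An \emph{extended flat frame} is a family of maps $\Phi_\lambda$ into $\rO(2n-1,1,\C)$ with
\[
\Phi_\lambda^{-1}\D\Phi_\lambda=\theta_\lambda,\qquad \overline{\Phi_\lambda}=\Phi_{\bar\lambda},\qquad \tau\Phi_\lambda=\Phi_{-\lambda}.
\]
On a simply connected domain, one is obtained by requiring $\Phi_\lambda$ to be the identity at a base point. The last two conditions put $\Phi_1$ in $U$ and $\Phi_0$ in $K$.

One formula serves both directions of the correspondence. Suppose that $\Psi^{-1}\D\Psi=\theta_1$, and that $g=\diag(g_1,g_2)$ satisfies $g^{-1}\D g=\theta_0$. For any map $q$ into $\R^{n-1,1}$,
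\begin{equation}\label{eq:dq}
\D\left(\Psi\begin{pmatrix}0\\q\end{pmatrix}\right)
=\Psi\begin{pmatrix}-\delta Jq\\ \D q+Bq\end{pmatrix}
=\Psi\begin{pmatrix}-\delta Jq\\ g_2^{-1}\D(g_2q)\end{pmatrix}.
\end{equation}

\begin{thm}\label{thm:direct}
Let $F$, $\Psi$, $x$ and $\xi_{ij}$ be as in Theorem \ref{thm:coords}, on a connected co-ordinate domain. Put $\xi_{ii}=0$ and define $\Xi$ by \eqref{eq:aXi}. Then
\[
\Psi^{-1}\D\Psi=\sum_i(a_i+[a_i,\Xi])\,\D x_i,
\]
and $\Xi$ solves the $U/K$-system. If $g=\diag(g_1,g_2)$ is a $K$-valued solution of $g^{-1}\D g=\theta_0$, then
\[
F=\Psi\begin{pmatrix}0\\g_2^{-1}\bc\end{pmatrix}
\]
for a constant non-zero null vector $\bc\in\R^{n-1,1}$.
\end{thm}

\begin{proof}
Compare \eqref{eq:frame} with \eqref{eq:lax}. The matrices $\Psi^{-1}\Psi_{x_j}$ and $\theta_1(\partial/\partial x_j)$ have the same $i$th and $(n+i)$th columns for every $i\ne j$, and both have $(n+j,j)$ entry $1$. Both lie in $\fu$, where skew-symmetry determines all other entries from these. Hence $\Psi^{-1}\D\Psi=\theta_1$. In particular $\theta_1$ is flat, so $\Xi$ solves \eqref{eq:uk}.

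By \eqref{eq:F}, $F=\Psi\binom0q$ with $q_i=-\e_ih_i$. As $\D F$ has no normal component, \eqref{eq:dq} shows that $\bc=g_2q$ is constant. It is null and non-zero because $F$ is.
\end{proof}

Following \cite{DT}, a diffeomorphism between submanifolds is a \emph{Combescure transform} if it carries principal directions to parallel principal directions. It is a \emph{Christoffel transform} if it also reverses the orientation of the common tangent space.

\begin{thm}\label{thm:converse}
Let $\Xi$ solve the $U/K$-system and have extended flat frame $\Phi_\lambda$. Write $\Phi_1=(\be_1,\dots,\be_n,\bu_1,\dots,\bu_n)$ and $\Phi_0=\diag(g_1,g_2)$. For a non-zero null vector $\bc\in\R^{n-1,1}$, put
\[
q=g_2^{-1}\bc,\qquad h_i=-\e_iq_i,\qquad F_\bc=\Phi_1\begin{pmatrix}0\\q\end{pmatrix}=\sum_iq_i\bu_i.
\]
\begin{enumerate}
\item $F_\bc$ is an immersion exactly where no $q_i$ vanishes. There it has flat non-degenerate normal bundle, and it is a flat lift of a conformally flat immersion into $S^{2n-2}$ with uniform multiplicity one.
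\item Its fundamental forms and curvature normals are
\[
\I_{F_\bc}=\sum_ih_i^2\,\D x_i^2,\qquad \II_{F_\bc}=\sum_ih_i\,\D x_i^2\,\bu_i,\qquad v_i=h_i^{-1}\bu_i.
\]
\item Let $\bb$ be another non-zero null vector and $r=g_2^{-1}\bb$. Where both maps are immersed, $F_\bc(x)\mapsto F_\bb(x)$ is locally a Combescure transform. It is a Christoffel transform exactly when $\prod_iq_i$ and $\prod_ir_i$ have opposite signs.
\end{enumerate}
\end{thm}

\begin{proof}
The map $F_\bc$ lies in the light-cone, and \eqref{eq:dq} gives $\D F_\bc=\sum_ih_i\be_i\,\D x_i$. So it is immersed exactly where no $h_i$ vanishes, and there the $\be_i$ and $\bu_i$ frame its tangent and normal bundles. By \eqref{eq:lax} the normal part of $\D\be_i$ is $\bu_i\,\D x_i$, which proves (2).

The connection forms of the two bundles are $A$ and $B$, and these are flat because $\theta_0$ is. The $v_i$ span the normal space. Theorems \ref{thm:lift} and \ref{thm:nondeg} now give (1). The differential of the map in (3) multiplies $\be_i$ by $r_i/q_i$, and (3) follows.
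\end{proof}

The two constructions are mutually inverse. By (2), $\Phi_1$ is an adapted frame for $F_\bc$ with co-ordinates $x$, so Theorem \ref{thm:direct} returns $\Xi$. In the other direction, take $g=\Phi_0$ in Theorem \ref{thm:direct}. Then $\Psi\Phi_1^{-1}$ is constant, so $F$ and $F_\bc$ differ by an element of $U$, and their projections differ by a M\"obius transformation. Every solution occurs near every point $x_0$ of its domain: take $\bc=g_2(x_0)(1,\dots,1,\sqrt{n-1})^T$.

\begin{rems}
(a) Theorems \ref{thm:lift}, \ref{thm:nondeg}, \ref{thm:coords}, \ref{thm:direct} and \ref{thm:converse} correspond to Theorems 2.4, 2.8, 2.7, 3.1 and 3.2 of the arXiv version of \cite{DT}. Our $a_i$ is the negative of the matrix used there. This turns their equation (3.3) into \eqref{eq:uk}, and makes the formula for $\Psi^{-1}\D\Psi$ hold as written. That formula forces the normalisation $h_i^2|(v_i,v_i)|=1$ of the co-ordinates. In Theorem \ref{thm:converse}(2) we have corrected some signs and an exponent.

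(b) The assumption $n\ge3$ was needed only to choose the third index in the proof of Theorem \ref{thm:lift}. For $n=m=2$, statements (1) and (2) of that theorem still hold: $N_f=0$, and the normal bundle of $F$ is flat because it has rank two and the parallel null section $F$. Theorem \ref{thm:coords} and the assertions about $F$ in this section also hold for $n=2$, with the same proofs. Theorem \ref{thm:nondeg} does not. The flat lift $(\cos s,\sin s,\sinh t,\cosh t)$ has non-degenerate normal bundle, while its projection to $S^2$ has $k_1=k_2=0$.
\end{rems}

\end{document}
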